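\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sech}{sech}

\title[Final state of the sharp-line Maxwell-Bloch system]{On the Relaxation of the Sharp-Line Maxwell-Bloch System with Arbitrary Data and Arbitrarily Many Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the long-time behavior of the integrable $N$-level Maxwell-Bloch system in the sharp-line limit, for an arbitrary incident pulse of finite energy and an arbitrary bounded measurable initial state of the medium. No smoothness or spectral assumption is made. We prove that the density matrix always converges strongly to a stationary state, and that this state has the same eigenvalues as the initial state at almost every point. Thus all polarization disappears, and the lasting effect of the light on nondegenerate levels is to permute populations. We give a formula for the permutation. For a continuous initial state with constant eigenvalue multiplicities, a generic pulse sorts the populations and extracts all of the available energy. For two levels, almost every atom ends fully excited or fully de-excited. We determine which pulses make an inverted medium decay, a question raised by Li and Miller, and we prove complete superfluorescent decay from arbitrary measurable tipping of less than a right angle. The main tool is a rigidity property of the exponential types of the minors of a monodromy matrix.
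\end{abstract}
\maketitle

\section{Introduction}

\subsection{The Maxwell-Bloch equations and their final states}
Light travelling in one direction through a resonant medium of length $L$, in which all atoms have the same transition frequencies, is modeled by the sharp-line Maxwell-Bloch equations (MBEs)
\begin{equation}\label{e:mbe}
\begin{gathered}
\rho_t=[Q,\rho],\qquad Q_z=-\tfrac12[J,\rho],\qquad t>0,\quad 0<z<L,\\
\rho(0,z)=\rho_0(z),\qquad Q(t,0)=Q_0(t).
\end{gathered}
\end{equation}
Here $t$ is retarded time, $\rho$ is the Hermitian $N\times N$ density matrix, and $J=\diag(j_1,\dots,j_N)$ with $j_1\ge\dots\ge j_N$ and $j_1>j_N$. The optical field $Q$ lies in the space $\fm$ of skew-Hermitian matrices with $Q_{ab}=0$ whenever $j_a=j_b$. The coupling strength of the transition between levels $a$ and $b$ is $|j_a-j_b|$, and this constraint on the couplings makes the system integrable. The choice $J=\diag(1,-1,-1)$ gives the $\Lambda$-configuration \cite{BGK,LBK}; see \cite{PS} for other integrable multi-level media. The classical two-level case is
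\begin{equation}\label{e:two}
J=\sigma_3,\qquad Q=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix},\qquad
\rho=\begin{pmatrix}D&P\\ \bar P&-D\end{pmatrix},\qquad D^2+|P|^2=1,
\end{equation}
with $D=1$ the excited (unstable) state and $D=-1$ the ground (stable) state.

The equations contain no damping, so the medium can relax only by radiating through its end. Whether it does so is an old question. In his work on amplification and superfluorescence, Zakharov \cite{Za} postulated that an inverted two-level medium ends in its ground state; see also \cite{GZM}. Li and Miller \cite{LM} proved this, with precise Painlev\'e-III asymptotics, for a uniformly inverted medium and a Schwartz-class pulse that generates no eigenvalues or spectral singularities and whose reflection coefficient satisfies $r(0)\neq0$. They left open whether the medium decays when $r(0)=0$. Kotlyarov and Minakov \cite{KM} analyzed the same medium near the light cone, and in sectors where $z/t$ is bounded away from zero under assumptions on the zeros of $r$. Long-distance asymptotics for the related problem of stimulated Raman scattering are given in \cite{FM}. For the $\Lambda$-configuration, inverse scattering transforms are developed in \cite{BGK,LBK}.

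These works rely on detailed control of scattering data. Such control is not available for general data, where infinitely many arbitrarily slow solitons may be present. The energy identity alone gives only weak convergence, and so leaves open that the polarization oscillates ever faster in $z$ without decaying. We show that this never happens, for any data and any number of levels, and we compute the final state. We do not obtain decay rates or ringing profiles of the kind found in \cite{LM}.

\begin{remark}[On notation]
We write $|\cdot|$ for Euclidean (Hilbert-Schmidt) norms, $\|\cdot\|$ for operator norms, $\C_+$ for the upper half-plane, and $\sigma_1,\sigma_3$ for the Pauli matrices. A matrix $A$ acts on $\Lambda^m\C^N$ through its matrix of minors $\Lambda^mA$, and as a derivation $A^{(m)}$. We set $e_{[m]}=e_1\wedge\dots\wedge e_m$ and $j_{[m]}=j_1+\dots+j_m$, and $\Pi_m$ is the projection onto the first $m$ coordinates. For Hermitian $M$, $s_m(M)$ is the sum of the $m$ smallest eigenvalues of $M$, which is the smallest eigenvalue of $M^{(m)}$. We call $m<N$ a \emph{gap index} if $j_m>j_{m+1}$.
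\end{remark}

\subsection{Assumptions and well-posedness}
\begin{assumption}\label{a}
The initial state $\rho_0$ is bounded, measurable and Hermitian, and $Q_0\in L^2(0,\infty;\fm)$.
\end{assumption}

Solutions are understood through the integrated form of \eqref{e:mbe}, with $\rho$ locally bounded. The causal solutions of \cite{LM} correspond to $\rho_0=\pm\sigma_3$.

\begin{lemma}\label{l:wp}
Under Assumption~\ref{a} there is a unique global solution, and $\rho(t,z)$ is unitarily equivalent to $\rho_0(z)$. Two solutions with $\|\rho_0\|,\|\tilde\rho_0\|\le R$ satisfy
\begin{equation}\label{e:stab}
\|\rho(t)-\tilde\rho(t)\|_{L^1}\le C\ee^{C\sqrt t}\bigl(\|\rho_0-\tilde\rho_0\|_{L^1}+\|Q_0-\tilde Q_0\|_{L^1(0,t)}\bigr),\qquad C=C(J,L,R).
\end{equation}
\end{lemma}
The proof is given in Appendix~\ref{s:app}.

\subsection{Integrability and the order at the origin}
The MBEs are the compatibility condition of a Lax pair \cite{AKN,LBK}. Define $\Phi(t,z;\lambda)$ and $T(t,z;\lambda)$ by
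\begin{equation}\label{e:lax}
\Phi_t=(\ii\lambda J+Q)\Phi,\quad\Phi|_{t=0}=I,\qquad\qquad T_z=-\frac{\ii}{2\lambda}\rho\,T,\quad T|_{z=0}=I.
\end{equation}
Compatibility, verified for our data in Appendix~\ref{s:app}, reads
\begin{equation}\label{e:compat}
T(t,z;\lambda)\Phi(t,0;\lambda)=\Phi(t,z;\lambda)T(0,z;\lambda).
\end{equation}
The initial state enters our results through $T_0(z)=T(0,z;\cdot)$. The pulse enters through the \emph{Weyl vectors}
\begin{equation}\label{e:omega}
\omega_m(\lambda)=\lim_{t\to\infty}\ee^{\ii\lambda j_{[m]}t}\Lambda^m\Phi(t,0;\lambda)^{-1}e_{[m]},\qquad\lambda\in\C_+ .
\end{equation}
These exist and are bounded and analytic by Lemma~\ref{l:weyl} below. For two levels we write $\omega_1=(a,b)^\top$; the reflection coefficient of \cite{LM} is $r=b/a$.

\begin{definition}[order]
Let $\cN$ be the field of quotients of bounded analytic functions on $\C_+$. If $f\in\cN$ is analytic in $\C_+$, its \emph{order} is
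\begin{equation}\label{e:order}
v(f)=-\limsup_{y\downarrow0}\,2y\log|f(\ii y)|,\qquad v(0)=+\infty.
\end{equation}
In general $v(f/g)=v(f)-v(g)$. The order of a vector or matrix is the least order of its entries.
\end{definition}

For example, $v(\ee^{-\ii c/2\lambda})=c$. The number $-v(f)/2$ is the mean type of $k\mapsto f(-1/k)$, that is, the exponent in its Nevanlinna factorization \cite[Theorems 9 and 10]{dB}. We use the following consequences: $v(f)$ is finite for $f\neq0$,
\[
v(fg)=v(f)+v(g),\qquad v(f+g)\ge\min\{v(f),v(g)\},
\]
and
\begin{equation}\label{e:schur}
|f|\le1\text{ on }\C_+\quad\Longrightarrow\quad0\le v(f)\le-2y\log|f(\ii y)|\ \text{ for every }y>0.
\end{equation}
A matrix $K$ is \emph{unimodular} if $v(K)\ge0$ and $v(K^{-1})\ge0$. Such a matrix preserves the orders of vectors, and so do its exterior powers. A matrix over $\cN$ with entire entries that is invertible at $\lambda=0$ is unimodular.

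\subsection{Results}
The main theorem requires nothing beyond Assumption~\ref{a}.

\begin{theorem}[Relaxation]\label{t:main}
As $t\to\infty$, $\rho(t,\cdot)$ converges in $L^p(0,L)$, for every $1\le p<\infty$, to a limit $\rho_\infty$. For almost every $z$, the matrix $\rho_\infty(z)$ commutes with $J$ and has the same eigenvalues, with multiplicities, as $\rho_0(z)$.
\end{theorem}

If the $j_a$ are distinct, $\rho_\infty(z)$ is therefore diagonal, and its entries are a permutation of the eigenvalues of $\rho_0(z)$. For two levels, $P\to0$ and $D\to D_\infty$ with $D_\infty(z)=\pm1$ almost everywhere. In stimulated Raman scattering, $t$ is distance and $\rho=AA^\dagger$ for the vector $A$ of pump and Stokes amplitudes. There the theorem says that almost every time slice of the light ends as pure pump or pure Stokes. The next result identifies the permutation.

\begin{theorem}[The final populations]\label{t:formula}
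For every gap index $m$ and every $z\in[0,L]$,
\begin{equation}\label{e:formula}
\int_0^z\tr(\Pi_m\rho_\infty)\dd\zeta=v\bigl(\Lambda^mT_0(z)\,\omega_m\bigr)\ \ge\ v\bigl(\Lambda^mT_0(z)\bigr)\ \ge\ \int_0^zs_m(\rho_0)\dd\zeta .
\end{equation}
\end{theorem}

Following \cite{PW}, call a state \emph{passive} if it minimizes the energy $\tr(J\rho)$ on its unitary orbit. Equivalently, it commutes with $J$ and $\tr(\Pi_m\rho)=s_m(\rho)$ for each gap index, so that the smallest populations occupy the highest levels. For an integrable pulse, let $U=\lim_{t\to\infty}\Phi(t,0;0)\in SU(N)$ be its matrix \emph{area}.

\begin{theorem}[Sorting]\label{t:sort}
\begin{enumerate}
\item[(i)] For every $\rho_0$ there is a dense $G_\delta$ set of pulses in $L^2(0,\infty;\fm)$ for which the first inequality in \eqref{e:formula} is an equality for all $z$ and all gap indices.
\item[(ii)] If $\rho_0$ is continuous and its ordered eigenvalues have constant multiplicities, these pulses leave the medium passive almost everywhere.
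\item[(iii)] For $\rho_0$ as in (ii), so does every $Q_0\in L^1\cap L^2$ such that, for each gap index $m$, $\Lambda^mU^{-1}e_{[m]}$ is not orthogonal to the lowest eigenspace of $\rho_0(0)^{(m)}$.
\end{enumerate}
\end{theorem}

For $\rho_0=\sigma_3$, the condition in (iii) is $b(0)\ne0$, which is the genericity condition of \cite{LM}. The theorem is a counterpart of Moser's sorting theorem for the Toda lattice \cite{Mo}.

We turn to two levels. For a diagonal initial state, $T_0$ is diagonal and \eqref{e:formula} becomes
\begin{equation}\label{e:diag}
\int_0^zD_\infty\dd\zeta=\min\Bigl\{v(a)+\int_0^zD_0\dd\zeta,\ \ v(b)-\int_0^zD_0\dd\zeta\Bigr\},\qquad\min\{v(a),v(b)\}=0 .
\end{equation}
This answers the question of \cite{LM}, in the sense of $L^p$ convergence.

\begin{corollary}[Initially uniform media]\label{c:threshold}
Let $z_*=v(b)/2$ if $D_0\equiv1$, and $z_*=v(a)/2$ if $D_0\equiv-1$. Then $D_\infty=1$ for $z<z_*$ and $D_\infty=-1$ for $z>z_*$. In the unstable case $D_0\equiv1$:
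\begin{enumerate}
\item[(i)] $z_*<\infty$ for every nonzero pulse;
\item[(ii)] $z_*=0$ for every nonzero compactly supported pulse, and for every Schwartz-class pulse for which some derivative of $b$ at $\lambda=0$ is nonzero;
\item[(iii)] every value $z_*\in(0,\infty)$ is attained by a Schwartz-class pulse supported in $t\ge0$ that generates no eigenvalues or spectral singularities.
\end{enumerate}
\end{corollary}

Thus all the nongeneric pulses of \cite{LM} with a nonzero moment of some finite index do make the medium decay. Other pulses satisfying the standing assumptions of that paper leave an arbitrarily thick layer fully excited.

\begin{remark}
For a nonzero compactly supported pulse, $v(a)=v(b)=0$, and \eqref{e:diag} gives $\int_0^zD_\infty=-|\int_0^zD_0|$. An absorber placed behind an amplifier of the same length is left completely inverted. In particular, some hypothesis on $\rho_0$ is needed in Theorem~\ref{t:sort}(ii).
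\end{remark}

Without causality, the state in the distant past does not determine the solution \cite{LM}. Theorem~\ref{t:main} applies in both time directions, so every two-level solution on $\R\times[0,L]$ with $q(\cdot,0)\in L^2(\R)$ has limits $D_\pm(z)\in\{-1,1\}$ as $t\to\pm\infty$. They obey a rule resembling the carrier rule of the box-ball system \cite{TS}.

\begin{theorem}[Noncausal solutions]\label{t:rule}
For every such solution there is a Lipschitz function $W\ge0$ on $[0,L]$ with
\[
W'=D_--D_+\ \text{ a.e.},\qquad D_+=-D_-\ \text{ a.e.\ on }\{W>0\},\qquad D_+=D_-\ \text{ a.e.\ on }\{W=0\}.
\]
If $q(\cdot,0)=0$, one can take $W(0)=0$. Conversely, every triple $(D_-,D_+,W)$ with these properties and $W(0)=0$ arises from a solution with $q(\cdot,0)=0$.
\end{theorem}

If $D_-\equiv1$, then $W$ is nondecreasing. The medium then ends excited before some depth and in the ground state beyond it. This leads to a proof of Zakharov's postulate in the setting of superfluorescence, where there is no incident pulse.

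\begin{corollary}[Superfluorescence]\label{c:sf}
Let $q_0=0$, let $D_0>0$ almost everywhere, and let $z_0$ be the largest number such that $D_0=1$ a.e.\ on $(0,z_0)$. Then $D_\infty=-1$ a.e.\ on $(z_0,L)$, however small or irregular $P_0$ may be.
\end{corollary}

Finally, Theorem~\ref{t:main} depends only on the sharpness of the line. Let $g$ be a compactly supported probability measure, let $\rho=\rho(t,z,\nu)$ have bounded measurable initial values, let $Q_0\in L^2$, and consider
\begin{equation}\label{e:broad}
\rho_t=[\ii\nu J+Q,\rho],\qquad Q_z=-\tfrac12\int[J,\rho]\dd g(\nu).
\end{equation}

\begin{theorem}[General line shapes]\label{t:lines}
The solution of \eqref{e:broad} converges weak-$*$ in $L^\infty(\mathrm{d}z\otimes g)$ to a state $\rho_\infty$ commuting with $J$. If $g(\{\nu_0\})>0$, the conclusions of Theorem~\ref{t:main} hold for $\rho(t,\cdot,\nu_0)$.
\end{theorem}

Two symmetrically placed lines give the reduced MBEs \cite{EGCB}, in which no rotating-wave approximation is made.

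The proofs draw on several earlier ideas. The evolution of Weyl functions by a monodromy matrix is the basis of Sakhnovich's method for initial-boundary value problems \cite{Sa}. The estimate in Lemma~\ref{l:weyl} is of Hartman-Wintner type \cite{HW}. Its last assertion is related to Tsai's theorem that half-line data of the $SU(2)$ nonlinear Fourier transform have no common inner factor \cite{Ts,AMT}. Reading the length of a path from the exponential growth of its development goes back to Hambly and Lyons \cite{HL}; see \cite{Me} for recent progress. Lemma~\ref{l:rigid} is modeled on the fact that retractions of Euclidean buildings fold geodesics but preserve their vector-valued length \cite{KMi}. We use no building theory.

\section{Analysis for a medium with arbitrarily many levels}\label{s:main}

\subsection{The weak limit}
Let $\kappa_\alpha$ be the distinct eigenvalues of $J$, and let $\rho_{\alpha\beta}$, $Q_{\alpha\beta}$ be the corresponding blocks. For $\alpha\ne\beta$, the Maxwell equation gives $\rho_{\alpha\beta}=-2\partial_zQ_{\alpha\beta}/(\kappa_\alpha-\kappa_\beta)$. Inserting this in the Bloch equation yields
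\begin{equation}\label{e:cons}
\partial_t\rho_{\alpha\alpha}=-\partial_z\sum_{\beta\ne\alpha}\frac{2Q_{\alpha\beta}Q_{\alpha\beta}^\dagger}{\kappa_\alpha-\kappa_\beta},\qquad\text{hence}\qquad\partial_t\tr(J\rho)+\partial_z|Q|^2=0 .
\end{equation}
As $\rho$ is bounded, the second identity gives $\sup_z\int_0^\infty|Q(t,z)|^2\dd t<\infty$. The first then shows that $\int_0^z\rho_{\alpha\alpha}\dd\zeta$ has a limit as $t\to\infty$.

For $\alpha\neq\beta$, the function $t\mapsto\int_0^z\rho_{\alpha\beta}\dd\zeta$ is in $L^2$ by the Maxwell equation, and its derivative is in $L^2$ by the Bloch equation. It therefore tends to zero. Consequently
\begin{equation}\label{e:weak}
\rho(t,\cdot)\to\rho_\infty\ \text{ weak-$*$ in }L^\infty(0,L),\qquad[J,\rho_\infty]=0 .
\end{equation}

For a bounded measurable Hermitian $M$ of any size, let $T_M(z)$ solve $T_z=-\frac{\ii}{2\lambda}MT$ with $T_M(0)=I$. Set $T_M(z,z')=T_M(z)T_M(z')^{-1}$ and $T_\infty=T_{\rho_\infty}$. For fixed $\lambda\ne0$ the functions $T(t,\cdot;\lambda)$ are uniformly Lipschitz. By \eqref{e:weak}, each of their uniform limit points solves the integral equation for $T_\infty$. Thus
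\begin{equation}\label{e:Tlim}
T(t,z;\lambda)\to T_\infty(z;\lambda)\quad\text{as }t\to\infty,\qquad[J,T_\infty]=0 .
\end{equation}

\subsection{Weyl solutions}
Fix $m$ and $z$, so that $Q=Q(\cdot,z)\in L^2$. Let $\Gamma=j_{[m]}-J^{(m)}\ge0$ and $E_m=\ker\Gamma$, which contains $e_{[m]}$. For $0\le t\le t'$ put
\[
\Psi(t,t';\lambda)=\ee^{\ii\lambda j_{[m]}(t'-t)}\Lambda^m\bigl(\Phi(t)\Phi(t')^{-1}\bigr).
\]
This is the backward propagator of $\psi_t=(-\ii\lambda\Gamma+Q^{(m)})\psi$. Since
\begin{equation}\label{e:contr}
\partial_t|\psi|^2=2\,\mathrm{Im}(\lambda)\,\langle\psi,\Gamma\psi\rangle,
\end{equation}
it is a contraction for $\mathrm{Im}\,\lambda\ge0$. It is also entire and invertible, hence unimodular.

\begin{lemma}\label{l:weyl}
The limit $\Omega(t;\lambda)=\lim_{t'\to\infty}\Psi(t,t';\lambda)|_{E_m}$ exists locally uniformly on $\C_+$ and is a contraction. It tends to the inclusion $E_m\to\Lambda^m\C^N$ as $t\to\infty$, and also as $\mathrm{Im}\,\lambda\to\infty$. Moreover,
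\[
v\bigl(\Omega(0)x\bigr)=v(x)\qquad\text{for all }x\in E_m\otimes\cN .
\]
\end{lemma}

\begin{proof}
Every entry of $Q$ connects different eigenvalues of $J$, so $Q^{(m)}$ maps $E_m$ into $E_m^\perp$. If $\Gamma=0$ there is nothing to prove. Otherwise let $\gamma$ be the least positive eigenvalue of $\Gamma$, let $y=\mathrm{Im}\,\lambda$, and let $\epsilon(t)^2=\int_t^\infty\|Q^{(m)}\|^2\dd s$.

For a unit vector $e\in E_m$, write $\Psi(t,t')e=\psi_0+\psi_1$ with $\psi_0\in E_m$ and $\psi_1\perp E_m$. As $|\psi_0+\psi_1|\le1$, Duhamel's formula gives
\[
|\psi_1(t)|\le\int_t^{t'}\ee^{-\gamma y(s-t)}\|Q^{(m)}(s)\|\dd s,\qquad
|\psi_0(t)-e|\le\int_t^{t'}\|Q^{(m)}(s)\|\,|\psi_1(s)|\dd s .
\]
By the Cauchy-Schwarz and Young inequalities,
\begin{equation}\label{e:hw}
|\Psi(t,t')e-e|\le\frac{\epsilon(t)}{\sqrt{2\gamma y}}+\frac{\epsilon(t)^2}{\gamma y}.
\end{equation}
Since $\Psi(t,t'')e-\Psi(t,t')e=\Psi(t,t')\bigl(\Psi(t',t'')e-e\bigr)$, the limit $\Omega$ exists. It inherits \eqref{e:hw}, which gives the two stated limits.

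Next, $\Omega(0)=\Psi(0,t)\Omega(t)$, so $v(\Omega(0)x)=v(\Omega(t)x)$ for every $t$. Let $A_t$ be the square block of $\Omega(t)$ mapping $E_m$ to itself. It is a contraction, and $\det A_t(\ii)\to1$ as $t\to\infty$. Hence $v(\det A_t)\to0$ by \eqref{e:schur}. Cramer's rule gives
\[
v(x)\le v(\Omega(t)x)\le v(A_tx)\le v(x)+v(\det A_t),
\]
and we let $t\to\infty$.
\end{proof}

We write $\Omega_m^z$ for $\Omega(0;\cdot)$ at the point $z$. Then $\omega_m=\Omega_m^0e_{[m]}$, and $v(\omega_m)=0$.

\subsection{Rigidity of the orders}
The first lemma, a form of Bernstein's inequality, says that the order of a short stretch of medium detects the eigenvalues of $M$.

\begin{lemma}\label{l:bern}
For $z'<z$, the entries of $T_M(z,z')$ lie in $\cN$, and
\[
\int_{z'}^zs_m(M)\dd\zeta\ \le\ v\bigl(\Lambda^mT_M(z,z')\bigr)\ \le\ s_m\Bigl(\int_{z'}^zM\dd\zeta\Bigr).
\]
\end{lemma}

\begin{proof}
Since $\Lambda^mT_M=T_{M^{(m)}}$, it suffices to treat $m=1$. Let $\mu=s_1(M)$. Then
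\[
G=\exp\Bigl(\frac{\ii}{2\lambda}\int_{z'}^z\mu\dd\zeta\Bigr)T_M(z,z')=T_{M-\mu}(z,z').
\]
This is a contraction on $\C_+$, because $M-\mu\ge0$ and $\mathrm{Re}(-\ii/\lambda)<0$. So $v(G)\ge0$, which is the lower bound.

For a constant unit vector $e$, the function $f=\langle e,Ge\rangle$ satisfies $|f|\le1$ and
\[
f(\ii y)=1-\frac1{2y}\int_{z'}^z\langle e,(M-\mu)e\rangle\dd\zeta+O(y^{-2}),\qquad y\to\infty .
\]
Letting $y\to\infty$ in \eqref{e:schur} gives $v(G)\le v(f)\le\int_{z'}^z\langle e,(M-\mu)e\rangle\dd\zeta$. Now minimize over $e$.
\end{proof}

The inverse of $T_M(z,z')$ is the propagator for $-M$ traversed backwards. Hence $v(\Lambda^mT_M(z,z'))\ge-C|z-z'|$ for all $z,z'$.

We need three facts of linear algebra over $\cN$. Let $X$ be an invertible $N\times N$ matrix with columns $x_1,\dots,x_N$. For $|I|=m$, let $X_I$ be the minor with rows $I$ and the first $m$ columns.

\smallskip
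(a) \emph{$X=K_+\Sigma K_-$ with $K_\pm$ unimodular and $\Sigma$ diagonal with nondecreasing orders.} This is Gaussian elimination with a pivot of least order at each step. It follows that $v(\Lambda^mX)$ is the sum of the first $m$ of these orders.

\smallskip
(b) \emph{There is a permutation $w$ such that $I_m=\{w(1),\dots,w(m)\}$ satisfies $v(X_{I_m})=v(x_1\wedge\dots\wedge x_m)$ for every $m$.} Choose an entry of least order in the first column, say in row $w(1)$. Clear the rest of that row by subtracting multiples of the first column from the later ones. Continue with the second column, and so on. The wedges $x_1\wedge\dots\wedge x_m$ are unchanged. At the end $X_{I_m}$ is a triangular determinant, of order $\sum_{a\le m}v(x_a)\le v(x_1\wedge\dots\wedge x_m)$. The opposite inequality holds by definition.

\smallskip
(c) \emph{$v(x_m)+v(\det X)\ge v(x_1\wedge\dots\wedge x_m)+v(x_m\wedge\dots\wedge x_N)$.} After scaling $x_m$ and applying a unimodular matrix, we may assume $x_m=e_1$. After subtracting multiples of $x_m$, we may assume that the other columns have zero first entry. The claim then reduces to $v(x\wedge x')\ge v(x)+v(x')$.

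\smallskip
The next lemma is the key step.

\begin{lemma}[Rigidity]\label{l:rigid}
Let $M$ be bounded, measurable and Hermitian, and let $X$ be any invertible matrix over $\cN$. Put $h_0=0$ and
\[
h_m(z)=v\bigl(\Lambda^mT_M(z)\,(x_1\wedge\dots\wedge x_m)\bigr),\qquad1\le m\le N.
\]
Then the $h_m$ are Lipschitz. For almost every $z$, the numbers $h_m'(z)-h_{m-1}'(z)$ are the eigenvalues of $M(z)$ in some order.
\end{lemma}

\begin{proof}
The Lipschitz property follows from the bound stated after Lemma~\ref{l:bern}. Fix a Lebesgue point $z$ of $M$ at which all $h_m$ are differentiable. Let $p_1\le\dots\le p_N$ be the eigenvalues of $M(z)$, and write $p(I)=\sum_{a\in I}p_a$ and $s_m=s_m(M(z))$. For small $\delta>0$ put $A=T_M(z,z-\delta)$ and $B=T_M(z+\delta,z)$. Lemma~\ref{l:bern} gives
\begin{equation}\label{e:AB}
v(\Lambda^mA)=\delta s_m+o(\delta),\quad v(\Lambda^mB)=\delta s_m+o(\delta),\quad v(\Lambda^m(BA))=2\delta s_m+o(\delta).
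\end{equation}
Call a family $K=K(\delta)$ \emph{almost unimodular} if $v(K^{\pm1})\ge-o(\delta)$. Such a family, and each of its exterior powers, changes the orders of vectors by $o(\delta)$, uniformly in the vector.

\emph{Step 1: $A$ and $B$ are nearly diagonal in common bases.} Let $\Delta=\diag(\ee^{-\ii\delta p_a/2\lambda})$. By (a) and \eqref{e:AB},
\[
BA=K_+\Delta^2K_-
\]
with $K_\pm$ almost unimodular. Define
\[
K=AK_-^{-1}\Delta^{-1}=B^{-1}K_+\Delta,
\]
with columns $k_1,\dots,k_N$. The first expression and \eqref{e:AB} give
\[
v(k_1\wedge\dots\wedge k_m)\ge v(\Lambda^mA)-\delta s_m-o(\delta)=-o(\delta),\qquad v(\det K)=o(\delta).
\]
By Jacobi's formula for the minors of an inverse,
\[
v(\Lambda^{N-m+1}B^{-1})=v(\Lambda^{m-1}B)-v(\det B)=-\delta(p_m+\dots+p_N)+o(\delta).
\]
So the second expression gives $v(k_m\wedge\dots\wedge k_N)\ge-o(\delta)$. By (c), $v(k_m)\ge-o(\delta)$ for each $m$. Together with $v(\det K)=o(\delta)$ and Cramer's rule, this shows that $K$ is almost unimodular.

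\emph{Step 2: selection of the permutation.} Put $Y=\Delta K_-T_M(z-\delta)X$. Then
\[
T_M(z-\delta)X=K_-^{-1}\Delta^{-1}Y,\qquad T_M(z)X=KY,\qquad T_M(z+\delta)X=K_+\Delta Y .
\]
Consequently, for $\tau=-1,0,1$,
\[
h_m(z+\tau\delta)=\min_{|I|=m}\bigl\{v(Y_I)+\tau\delta\,p(I)\bigr\}+o(\delta).
\]
Apply (b) to $Y$. The resulting sets $I_m$ attain the minimum for $\tau=0$, so
\[
h_m(z\pm\delta)\le h_m(z)\pm\delta\,p(I_m)+o(\delta).
\]
The permutation $w$ is constant along some sequence $\delta\to0$. Along that sequence the two inequalities give $h_m'(z)=p(I_m)$ for every $m$. Hence $h_m'(z)-h_{m-1}'(z)=p_{w(m)}$.
\end{proof}

\subsection{Proof of Theorems~\ref{t:main} and \ref{t:formula}}
Write \eqref{e:compat} as $\Phi(t,z)^{-1}T(t,z)=T_0(z)\Phi(t,0)^{-1}$. Take the $m$th exterior power, multiply by $\ee^{\ii\lambda j_{[m]}t}$, restrict to $E_m$, and let $t\to\infty$. The operators $\Psi(0,t)$ are contractions, and $\Lambda^mT_\infty$ preserves $E_m$. So \eqref{e:Tlim} and Lemma~\ref{l:weyl} give
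\begin{equation}\label{e:inter}
\Omega_m^z\,\Lambda^mT_\infty(z)\big|_{E_m}=\Lambda^mT_0(z)\,\Omega_m^0 .
\end{equation}
Apply this to $e_{[m]}$ and take orders. By Lemma~\ref{l:weyl},
\begin{equation}\label{e:same}
v\bigl(\Lambda^mT_\infty(z)\,e_{[m]}\bigr)=v\bigl(\Lambda^mT_0(z)\,\omega_m\bigr),\qquad1\le m\le N .
\end{equation}

By \eqref{e:omega}, the $\omega_m$ are limits of scalar multiples of the wedges of the first $m$ columns of a single invertible matrix. They therefore satisfy the quadratic Pl\"ucker and incidence relations
\[
(\iota_\xi\omega_m)\wedge\omega_{m'}=0,\qquad m\le m',\quad\xi\in\Lambda^{m-1}(\C^N)^*,
\]
identically in $\lambda$, where $\iota_\xi$ denotes contraction. Being nonzero, they define a complete flag in $\cN^N$. Thus $\omega_m=x_1\wedge\dots\wedge x_m$ for the columns of some invertible matrix $X$ over $\cN$.

Now apply Lemma~\ref{l:rigid} twice: to $M=\rho_0$ with this $X$, and to $M=\rho_\infty$ with $X=I$. By \eqref{e:same} the functions $h_m$ are the same in both cases. Hence $\rho_0(z)$ and $\rho_\infty(z)$ have the same eigenvalues for almost every $z$. In particular,
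\[
\int_0^L|\rho(t,z)|^2\dd z=\int_0^L|\rho_0|^2\dd z=\int_0^L|\rho_\infty|^2\dd z .
\]
The weak convergence \eqref{e:weak} is therefore strong in $L^2$, and by boundedness in every $L^p$ with $p<\infty$. This proves Theorem~\ref{t:main}.

If $m$ is a gap index, then $\Lambda^mT_\infty(z)e_{[m]}=\exp\bigl(-\frac{\ii}{2\lambda}\int_0^z\tr(\Pi_m\rho_\infty)\dd\zeta\bigr)e_{[m]}$. So \eqref{e:same} is the equality in \eqref{e:formula}. The inequalities follow from $v(\omega_m)=0$ and Lemma~\ref{l:bern}. This proves Theorem~\ref{t:formula}.\qed

\section{Analysis for generic pulses}

\subsection{Proof of Theorem~\ref{t:sort}(i)}
Fix $z$ and a gap index $m$, and let $H(Q_0)$ denote the left-hand side of \eqref{e:formula}. By \eqref{e:cons},
\[
\partial_t\tr(\Pi_m\rho)=-\partial_zF(Q),\qquad F(Q)=\sum_{a\le m<b}\frac{2|Q_{ab}|^2}{j_a-j_b}\ge0 .
\]
Hence the quantity
\[
\int_0^z\tr(\Pi_m\rho(t,\zeta))\dd\zeta+\int_t^\infty F(Q_0(s))\dd s
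\]
decreases to $H(Q_0)$ as $t\to\infty$. For each $t$ it is continuous in $Q_0\in L^2$, by \eqref{e:stab}. So $H$ is upper semicontinuous, and the set where it equals its lower bound $v(\Lambda^mT_0(z))$ is a $G_\delta$. We show that this set is dense.

The space $\fm$ generates $\mathfrak{su}(N)$. Indeed, its complexification contains the matrix units $e_{ab}$ with $j_a\ne j_b$. If $a\neq b$ and $j_a=j_b$, then $e_{ab}=[e_{ac},e_{cb}]$ for any $c$ with $j_c\ne j_a$. So every element of $SU(N)$ is the area of a piecewise constant, compactly supported pulse. The scaling $Q_0(t)\mapsto\epsilon Q_0(\epsilon t)$ preserves the area and multiplies the $L^2$ norm by $\sqrt\epsilon$. By truncating a given pulse and appending such a weak tail, we see that every open subset of $L^2$ contains compactly supported pulses of every area $U$.

For these pulses $\omega_m$ is entire and $\omega_m(0)=\Lambda^mU^{-1}e_{[m]}$. As $U$ varies, these vectors span $\Lambda^m\C^N$. Choose pulses in the open set whose vectors $\omega_m(0)$ form a basis. The matrix whose columns are their Weyl vectors is unimodular. Hence at least one of them satisfies $v(\Lambda^mT_0(z)\omega_m)=v(\Lambda^mT_0(z))$, which proves density.

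To finish, intersect these sets over gap indices and rational $z$, and use the continuity of both sides in $z$.\qed

\subsection{Proof of Theorem~\ref{t:sort}(ii) and (iii)}
\begin{lemma}\label{l:cone}
Let $M$ be continuous and Hermitian, and suppose that its least eigenvalue $\mu(z)$ has constant multiplicity, with eigenprojection $\Theta(z)$. Let $x$ be a vector over $\cN$, analytic in $\C_+$, with $x(\ii y)\to x_0$ as $y\downarrow0$ and $\Theta(0)x_0\ne0$. Then $v(T_M(z)x)=\int_0^z\mu\dd\zeta$.
\end{lemma}

\begin{proof}
Since $v(x)=0$, the inequality $\ge$ follows from Lemma~\ref{l:bern}. For the converse, let $\gamma>0$ be a lower bound for the gap above $\mu$. Choose $\kappa\in(0,1)$ with $|\Theta(0)x_0|^2>\kappa|x_0|^2$. For small $\epsilon>0$, take a smooth Hermitian $\tilde M$ with $\|\tilde M-M\|\le\epsilon$. Let $\tilde\Theta$ be its spectral projection for the eigenvalues within $\epsilon$ of $\mu$; it is smooth in $z$.

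Put $u(z)=T_M(z;\ii y)x(\ii y)$, $u_1=\tilde\Theta u$, $u_2=u-u_1$, and $F=|u_1|^2-\kappa|u_2|^2$. For small $\epsilon$ and $y$, $F(0)$ is bounded below by a positive constant. Since $u_z=-Mu/2y$,
\[
yF_z\ge-(\mu+\epsilon)|u_1|^2+\kappa(\mu+\gamma-\epsilon)|u_2|^2-(\epsilon+C_\epsilon y)|u|^2 .
\]
If $C_\epsilon y\le\epsilon$ and $\kappa(\gamma-4\epsilon)\ge2\epsilon$, the right-hand side is at least $-(\mu+3\epsilon)F$. Thus
\[
|u(z)|^2\ge F(z)\ge F(0)\exp\Bigl(-\frac1y\int_0^z(\mu+3\epsilon)\dd\zeta\Bigr).
\]
Let $y\downarrow0$ and then $\epsilon\downarrow0$.
\end{proof}

Under the hypothesis of (ii), the lemma applies to $M=\rho_0^{(m)}$. Taking $x$ constant shows that the second inequality in \eqref{e:formula} is an equality. For the pulses in (i) we then have $\tr(\Pi_m\rho_\infty)=s_m(\rho_0)=s_m(\rho_\infty)$ almost everywhere, which proves (ii).

If $Q_0\in L^1$, Duhamel's formula gives $|\Psi(t,t')e_{[m]}-e_{[m]}|\le\int_t^\infty\|Q_0^{(m)}\|\dd s$ for $\mathrm{Im}\,\lambda\ge0$. So the limit \eqref{e:omega} is uniform on the closed half-plane, and $\omega_m(\ii y)\to\Lambda^mU^{-1}e_{[m]}$ as $y\downarrow0$. Lemma~\ref{l:cone} with $x=\omega_m$ proves (iii).\qed

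\section{Analysis for a two-level medium}

\subsection{Proof of Corollary~\ref{c:threshold}}
The description of $D_\infty$ follows by differentiating \eqref{e:diag}.

(i) We must show that $b\equiv0$ forces $q_0=0$. Fix $t$ and set $f(\lambda)=\ee^{-\ii\lambda t}\Phi_{21}(t,0;\lambda)$. This is an entire function of exponential type, and by \eqref{e:contr} it is bounded on the closed lower half-plane. If $b\equiv0$, the second component of $\Omega(t)e_1=\ee^{-\ii\lambda t}\Phi(t,0)\omega_1$ is $af$. Lemma~\ref{l:weyl} gives $a(\ii y)\to1$ and $(af)(\ii y)\to0$ as $y\to+\infty$, so $f(\ii y)\to0$. The Phragm\'en-Lindel\"of principle in the two upper quadrants shows that $f$ is bounded, and hence $f\equiv0$. Thus $\Phi_{21}=0$ for all $t$. Then $\Phi_{11}\neq0$, and \eqref{e:lax} gives $\bar q_0\Phi_{11}=0$.

(ii) In the first case $b$ is entire, and it is nonzero by (i). In the second case the Jost solution, and hence $b$, is smooth on the closed upper half-plane. In both cases $b(\ii y)\sim cy^n$ for some $c\ne0$ and $n\ge0$, so $v(b)=0$.

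(iii) With principal branches, let
\[
r(\lambda)=\exp\bigl(-\ii z_*/\lambda-(-\ii\lambda)^{1/2}-(-\ii\lambda)^{-1/2}\bigr).
\]
This function is analytic and bounded in $\C_+$, decays at infinity there, and is of Schwartz class on $\R$. Every Schwartz function is the reflection coefficient of a Schwartz potential without eigenvalues or spectral singularities \cite{BC,Zh}. When $r$ has such an analytic extension, the potential vanishes for $t<0$ \cite[Appendix B]{LM}. Since $a(0)\ne0$, we get $v(b)=v(r)=2z_*$.\qed

\begin{remark}[On the mode of convergence]\label{r:pointwise}
Theorem~\ref{t:main} cannot be improved to almost-everywhere convergence. Take $D_0\equiv-1$ and a real pulse, so that $D=-\cos(2\int_0^tq\dd s)$. The soliton $q=\eta\sech(\eta t-2z/\eta-c)$ has energy $2\eta$ and area $\pi$. At $t=0$ its medium is within $O(\ee^{-c})$ of the ground state, and it crosses $[0,L]$ during the window $0\le t\le(2c+2L/\eta)/\eta$.

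Fix $\eta$ and take $c$ large. Feed the boundary values of this soliton, during this window, into a medium sufficiently close in $L^1$ to the ground state. By \eqref{e:stab}, the integral of $q$ over the window exceeds $3$ at every $z$, so $D(\cdot,z)$ oscillates by more than $1$. After a compactly supported pulse we have $v(a)=0$, so the medium returns to the ground state in $L^1$. We can therefore repeat the construction with $\eta=2^{-n}$, waiting long enough between steps. The resulting pulse has finite energy, and $D(t,z)$ converges at no point $z$.
\end{remark}

\subsection{Proof of Theorem~\ref{t:rule}}
The map $(Q,\rho)(t,z)\mapsto(-Q,\rho)(-t,z)$ takes solutions for $J$ to solutions for $-J$, and it leaves $T_0$ unchanged. Let $\omega^+=\omega_1$, and let $\omega^-=\lim_{t\to-\infty}\ee^{-\ii\lambda t}\Phi(t,0)^{-1}e_2$ be the Weyl vector of the reversed solution. By Theorem~\ref{t:formula},
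\[
h_\pm(z):=v(T_0(z)\omega^\pm)=\pm\int_0^zD_\pm\dd\zeta .
\]
The determinant $d=\det(\omega^+,\omega^-)$ tends to $1$ as $\lambda\to\ii\infty$, so $d\ne0$. Define
\[
W=v(d)-h_+-h_- .
\]
Since $\det T_0=1$, we have $W\ge0$. Also $W'=D_--D_+$, and $W'=0$ almost everywhere on $\{W=0\}$. If the pulse vanishes, then $\omega^+=e_1$, $\omega^-=e_2$, and $W(0)=0$.

Suppose that $W(z_1)>0$. Let $x_\pm$ be scalar multiples of $T_0(z_1)\omega^\pm$ of order zero, so that $v(\det(x_+,x_-))=W(z_1)$. Choose $e\in\{e_1,e_2\}$ so that the matrix $(x_+,e)$ is unimodular, and write $x_-=cx_++c'e$. Then $v(c')=W(z_1)$ and $v(c)=0$.

Let $G=T_0(z)T_0(z_1)^{-1}$ with $\delta=|z-z_1|<W(z_1)/2$. Since $v(G^{\pm1})\ge-\delta$,
\[
v(cGx_+)\le\delta<W(z_1)-\delta\le v(c'Ge),
\]
and therefore $v(Gx_-)=v(Gx_+)$. So $h_+-h_-$ is locally constant on $\{W>0\}$, which means that $D_+=-D_-$ almost everywhere on that set.

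Conversely, let $(D_-,D_+,W)$ be given, and let $S(z)$ be the integral of $D_-$ over $\{W=0\}\cap[0,z]$. Take zero input, with $\rho(0,z)=D_-\sigma_3$ on $\{W=0\}$ and $\rho(0,z)=D_-\sigma_1$ on $\{W>0\}$. Since $W'=2D_-$ on the latter set, differentiation almost everywhere shows that
\[
T_0(z)=\exp\Bigl(-\frac{\ii W(z)}{4\lambda}\sigma_1\Bigr)\exp\Bigl(-\frac{\ii S(z)}{2\lambda}\sigma_3\Bigr).
\]
Its columns have orders $h_\pm=\pm S-W/2$. These reproduce the given $D_\pm$ and $W$.\qed

\subsection{Proof of Corollary~\ref{c:sf}}
Extend the solution to $t<0$ with zero input, so that $\omega^-=e_2$. Let $u(z)=T_0(z;\ii y)e_2$ and $F=|u_2|^2-|u_1|^2$. Then $F(0)=1$ and $F_z=D_0|u|^2/y\ge0$. For $\zeta<\zeta+\epsilon\le z$,
\[
|u(z)|^2\ge F(z)\ge\frac{\ee^{-\epsilon/y}}{y}\,|u(\zeta)|^2\int_\zeta^{\zeta+\epsilon}D_0\dd\zeta' ,
\]
and the last integral is positive. Hence $h_-(z)\le h_-(\zeta)+\epsilon$ for all small $\epsilon$, so $h_-$ is nonincreasing. Thus $D_-\ge0$, and Theorem~\ref{t:main} forces $D_-\equiv1$.

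By Theorem~\ref{t:rule} there is a $z_1$ such that $D_+=1$ on $(0,z_1)$ and $D_+=-1$ on $(z_1,L)$. With zero input, $\int_0^{z_1}D(t,\zeta)\dd\zeta$ is nonincreasing in $t$, by \eqref{e:cons}. It is at most $z_1$ and tends to $z_1$. Hence $D_0=1$ almost everywhere on $(0,z_1)$, that is, $z_1\le z_0$.\qed

\section{Analysis for a general line shape}
We prove Theorem~\ref{t:lines}. Appendix~\ref{s:app} and the identity \eqref{e:compat} apply with $-\frac{\ii}{2\lambda}\rho$ replaced by $-\frac{\ii}{2}\int\rho\dd g/(\lambda-\nu)$, for $\lambda\in\C_+$. The identities \eqref{e:cons} hold for $\int\rho\dd g$, so again $\sup_z\|Q(\cdot,z)\|_{L^2}<\infty$.

\subsection{The weak limit}
Let $\rho_\infty$ be a weak-$*$ limit along a sequence $t_n\to\infty$. For $j_a\ne j_b$ put $G(t,\nu)=\int_0^z\rho_{ab}\dd\zeta$, and let $G_\infty$ be its limit along $t_n$. The Bloch equation gives
\[
G(t_n+s,\nu)=\ee^{\ii\nu(j_a-j_b)s}G(t_n,\nu)+o(1),
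\]
uniformly in $\nu$ and locally uniformly in $s\in\R$. The Maxwell equation gives $\int G\dd g\in L^2(\mathrm{d}t)$. Hence the Fourier transform of $G_\infty\dd g$ vanishes, and $[J,\rho_\infty]=0$.

Identity \eqref{e:inter} follows along $t_n$ as before. Since $\Omega_m^z$ is injective over $\cN$, it determines $\Lambda^mT_\infty|_{E_m}$ for every $m$. If $m$ is zero or a gap index, then $\Lambda^{m+1}T_\infty|_{E_{m+1}}$ is the next diagonal block of $T_\infty$ multiplied by the nonzero scalar $\Lambda^mT_\infty|_{E_m}$. So $T_\infty$ does not depend on the sequence. By Stieltjes inversion neither does $\rho_\infty$, and the weak limit exists.

\subsection{Rigidity at an atom}
Let $c=g(\{\nu_0\})>0$, and compute orders along $\lambda=\nu_0+\ii y$. Lemma~\ref{l:weyl} and \eqref{e:same} are unaffected. On an interval $(z',z)$ of length $\delta$, Lemma~\ref{l:bern} is replaced by
\begin{equation}\label{e:bern2}
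c\int_{z'}^zs_m(M(\zeta,\nu_0))\dd\zeta\le v(\Lambda^mT_M(z,z'))\le c\,s_m\Bigl(\int_{z'}^zM(\zeta,\nu_0)\dd\zeta\Bigr)+o(\delta).
\end{equation}
To see this, take $m=1$ and $\mu=s_1(M(\zeta,\nu))$. Then $T_M(z,z')$ is the product of the contraction $T_{M-\mu}(z,z')$ and the scalar $\exp\bigl(-\frac\ii2\iint\mu\dd g\dd\zeta/(\lambda-\nu)\bigr)$, whose order is $c\int\mu(\zeta,\nu_0)\dd\zeta$. This gives the lower bound. For $f=\langle e,T_{M-\mu}(z,z')e\rangle$, apply \eqref{e:schur} at $y=\sqrt\delta$:
\[
\begin{aligned}
v(f)&\le\iint\frac{y^2\,\langle e,(M-\mu)e\rangle}{(\nu-\nu_0)^2+y^2}\dd g\dd\zeta+O(\delta^2/y)\\
&=c\int_{z'}^z\langle e,(M-\mu)(\zeta,\nu_0)e\rangle\dd\zeta+o(\delta).
\end{aligned}
\]
Minimizing over unit vectors $e$ gives the upper bound.

The proof of Lemma~\ref{l:rigid} uses only the Lipschitz bound and \eqref{e:AB}. By \eqref{e:bern2}, it applies with the eigenvalues of $cM(z,\nu_0)$, and with $\lambda-\nu_0$ in place of $\lambda$ in $\Delta$. Thus $\rho_\infty(z,\nu_0)$ and $\rho_0(z,\nu_0)$ have the same eigenvalues almost everywhere, and strong convergence follows as in Section~\ref{s:main}.\qed

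\appendix
\section{Proof of Lemma~\ref{l:wp} and compatibility of the Lax pair}\label{s:app}
Substitute $Q=Q_0-\frac12[J,\int_0^z\rho\dd\zeta]$ into the Bloch equation. The result is an ordinary differential equation in $L^\infty(0,L)$, with a quadratic vector field whose coefficients are locally integrable in $t$. It has a unique local solution by contraction. Since $Q$ is skew-Hermitian, $\rho(t,z)=\Phi(t,z;0)\rho_0(z)\Phi(t,z;0)^{-1}$ with $\Phi(t,z;0)$ unitary. So the solution is global.

For two solutions let $\delta(t,z)=\int_0^z|\rho-\tilde\rho|\dd\zeta$. Commutation with $Q$ is skew for the Hilbert-Schmidt inner product, so
\[
\partial_t|\rho-\tilde\rho|\le2R|Q-\tilde Q|,\qquad|Q-\tilde Q|\le|Q_0-\tilde Q_0|+\|J\|\,\delta .
\]
Hence $\delta(t,z)\le\delta_0+C\int_0^t\int_0^z\delta$, where $\delta_0$ is a constant multiple of the bracket in \eqref{e:stab}. Iteration gives $\delta\le\delta_0\sum_n(Ctz)^n/(n!)^2\le\delta_0\ee^{2\sqrt{Ctz}}$, which is \eqref{e:stab}.

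Finally, let $V=-\frac{\ii}{2\lambda}\rho$. The MBEs state that $V_t-[\ii\lambda J+Q,V]=Q_z$, so $\partial_t(\Phi^{-1}V\Phi)=\Phi^{-1}Q_z\Phi$. As a function of $z$, $Q-Q_0$ is the primitive of a bounded function. Hence $\Phi$ is Lipschitz in $z$, and variation of parameters gives, for almost every $z$,
\[
\Phi^{-1}\Phi_z=\int_0^t\Phi^{-1}Q_z\Phi\dd s=\Phi^{-1}V\Phi-V|_{t=0}.
\]
Thus $\Phi(t,z)T(0,z)\Phi(t,0)^{-1}$ solves the initial-value problem that defines $T(t,z)$. This is \eqref{e:compat}.

\end{document}
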